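# Exact Half-Soliton Crystals in a Spinor BEC and Their Instability to Spin Sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the crystal of alternating half-solitons as an exact stationary state of the one-dimensional spinor Gross–Pitaevskii equation, at every concentration and every miscible coupling. For weak inter-spin attraction we obtain its optical gap and long-wave spectrum in closed form. We prove that the optical phonon resonates with spin sound and grows at a rate proportional to the gap, and we find the critical number of solitons below which the crystal is linearly stable. We also prove instability at finite coupling.

---

Repelling solitons can order in a line much as electrons do in a Wigner crystal. In a scalar condensate the resulting train of dark solitons is an elliptic-function solution [1], known to be spectrally [2] and orbitally [3] stable. Its lattice vibrations nevertheless carry negative energy [4]. Spinor condensates also support half-solitons (HSs), which have a phase step in one spin component only and have been observed with polaritons [5]. Terças, Solnyshkov and Malpuech [6] predicted that a gas of HSs forms an alternating Wigner crystal. Treating the solitons as particles with pair potentials, they found two undamped phonon branches, one of them gapped.

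That description leaves out the sound waves of the condensate, which can destabilize a mode of negative energy by resonating with it [7]. Morera *et al.* [8] found such a resonance numerically for two overlapping dark solitons and identified the partner as a spin-density wave. Related instabilities have been computed for trapped dark–antidark arrays [9] and for dark–bright lattices [10]. Hydrodynamic theories of binary supersolids describe the gapless branches [11]. To our knowledge, neither the existence nor the stability of the HS crystal has been established in the field equations.

In this Letter, we address both questions without pair potentials. We show that the crystal exists and is unique. In the weak-coupling regime of Ref. [6], we determine its stability at every concentration, for all bands and wave numbers. The crystal is stable below an explicit size. When it is infinite, its growth rate is of the same order in the coupling as the optical gap. We then prove instability at finite coupling for dilute crystals, for dense crystals apart from isolated couplings, and for every repulsive miscible coupling. Complete proofs are in the Supplemental Material.

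We start from the spinor Gross–Pitaevskii equation with same-spin and opposite-spin constants $\alpha_1>0$ and $\alpha_2=\Lambda\alpha_1$, where $|\Lambda|<1$. In units $\hbar=2m=1$, $\alpha_1=2$, it reads

$$i\partial_t\psi_\pm=-\partial_x^2\psi_\pm+2\left(|\psi_\pm|^2+\Lambda|\psi_\mp|^2\right)\psi_\pm. \tag{1}$$

Each component has mean density $n=n_0/2$. Like solitons are a distance $d$ apart and neighboring ones a distance $\ell=d/2$. Up to scaling, the only parameters are $\Lambda$ and the concentration $\gamma=\xi/d$, where $\xi=\hbar/\sqrt{2m\alpha_1n_0}=1/(2\sqrt n)$.

A *crystal* is a solution $(\psi_+,\psi_-)=e^{-i\mu t}U$, with $U=(u,v)$ real and

$$u(-x)=u(x+d)=-u(x),\qquad u>0\ \text{on }(0,d),\qquad v(x)=u(x+\ell). \tag{2}$$

**(I)** *For all $n,d>0$ and $|\Lambda|<1$ there is exactly one crystal. It depends analytically on the parameters.*

Its normal modes are the null vectors $(a,b)$ of

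$$P(\omega)=\begin{pmatrix}L_+&-\omega\\-\omega&L_-\end{pmatrix},\qquad L_+=L_-+4\begin{pmatrix}u^2&\Lambda uv\\ \Lambda uv&v^2\end{pmatrix}, \tag{3}$$

where $L_-=-\partial_x^2-\mu+2\,\mathrm{diag}(u^2+\Lambda v^2,\ v^2+\Lambda u^2)$. These operators commute with a shift by $\ell$ that exchanges the spins. The problem therefore splits into Bloch sectors

$$\big(f_2(x+\ell),-f_1(x+\ell)\big)=e^{iq\ell}f(x),\qquad |q|\le q_e=2\pi/d. \tag{4}$$

We call a sector *stable* if all its frequencies are real. The infinite crystal is *unstable* if some sector is not stable. A ring with an even number $N$ of solitons per component admits only $q\in2\pi\mathbb Z/Nd$.

**(II)** *For $0<\Lambda<1$ the sector $q=0$ has a nonzero imaginary frequency. The crystal is then unstable at every concentration and on every ring.*

From now on $\Lambda<0$, as in Ref. [6]. Near $q=0$ the slow variables are the relative displacement of the two sublattices and the relative phase of the two components. Eliminating all others exactly gives the matrix

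$$M=\begin{pmatrix}-\kappa+Aq^2-I\omega^2& ig\,q\omega\\ -ig\,q\omega&\rho q^2-\chi\omega^2\end{pmatrix}+O\big((|q|+|\omega|)^4\big). \tag{5}$$

The upper diagonal entry describes the optical phonon, with stiffness $-\kappa<0$ and inertia $I$. The lower one describes spin sound. Their coupling $g$ stays finite as $\Lambda\to0$, because a moving soliton drives a current in its own component.

To give the coefficients, we rescale so that

$$d=2K,\qquad n=1-E/K,\qquad \gamma=\tfrac14\,[K(K-E)]^{-1/2}, \tag{6}$$

where $K,E$ are the complete elliptic integrals of modulus $k$. Each $\gamma>0$ corresponds to one $k\in(0,1)$. Put $p=k^2$, $D_1=p-n^2$, $D_2=2p-(1+p)n$ and $Z=\sqrt{nD_1D_2}$. To leading order in $\Lambda$, the optical gap is given by

$$\Delta^2=32|\Lambda|\,\frac{n(1-p)(2n-p)}{p-n^2}, \tag{7}$$

and $\det M=0$ becomes

$$(\omega^2-\Delta^2-w^2q^2)(\omega^2-c_0^2q^2)+h^2q^2\omega^2=0, \tag{8}$$

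with the three velocities

$$c_0=\frac{2kD_2}{Z},\qquad w=\frac{2kn(1-p)}{Z},\qquad h=\frac{4p(1-n)(p-n)}{Z\sqrt{D_1}}. \tag{9}$$

They satisfy $c_0>h+w$. With $\Omega=\sqrt{\Delta^2+w^2q^2}$, the roots of Eq. (8) are

$$2\omega=\sqrt{(\Omega+c_0|q|)^2-h^2q^2}\pm\sqrt{(\Omega-c_0|q|)^2-h^2q^2} \tag{10}$$

and their negatives. They are complex for $q_1<|q|<q_2$, with largest imaginary part $\Gamma$, where

$$q_{1,2}=\frac{\Delta}{\sqrt{(c_0\pm h)^2-w^2}},\qquad 
\Gamma=\frac{h\,\Delta}{\sqrt{c_0^2-(h-w)^2}+\sqrt{c_0^2-(h+w)^2}}. \tag{11}$$

This is the only instability at weak coupling.

**(III)** *Fix any $\gamma>0$ and let $\Lambda\to0^-$. For $q=O(\Delta)$, the low frequencies are given by Eq. (10) up to $o(\Delta)$. For each $\epsilon>0$ and small enough $|\Lambda|$:*

- *every sector with $(1+\epsilon)q_1\le|q|\le(1-\epsilon)q_2$ is unstable;*
- *every sector with $|q|\le(1-\epsilon)q_1$ or $|q|\ge(1+\epsilon)q_2$ is stable.*

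*The largest growth rate is $\Gamma[1+o(1)]$. The smallest unstable ring has $N=N_c[1+o(1)]$, where*

$$N_c=\frac{2\pi}{d\,\Delta}\sqrt{(c_0-h)^2-w^2}\ \propto\ |\Lambda|^{-1/2}. \tag{12}$$

Equation (7) confirms the law $\Delta\propto\sqrt{|\Lambda|}$ of Ref. [6] and gives its exact coefficient, even for strongly overlapping solitons. The ratio $\Gamma/\Delta$, however, does not depend on $\Lambda$, so weakening the coupling does not justify omitting the sound. This ratio behaves as $\sqrt{\gamma/2}$ for $\gamma\to0$ and tends to $1/\sqrt2$ for $\gamma\to\infty$. At $\gamma=1/4$, where $p\approx0.522$, the formulas give

$$\hbar\Delta\approx0.60\sqrt{|\Lambda|}\,\alpha_1n_0,\qquad \Gamma\approx0.41\,\Delta,\qquad N_c\approx2.5/\sqrt{|\Lambda|}.$$

We next leave weak coupling. In a dilute crystal $\kappa$ is exponentially small, so Eq. (5) controls the resonance at any $\Lambda$. What matters is whether $g$ can vanish. For a single HS on a background of unit density, we prove

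$$g=\mathrm{f.p.}\!\int_0^\infty\left(\frac1{v^2}-\frac1{u^2}\right)dx\ \ge\ \frac1{\sqrt{1-\Lambda}}, \tag{13}$$

where f.p. denotes the Hadamard finite part. This leads to the following result.

**(IV)** *For every $-1<\Lambda<0$ there is a $\gamma_0>0$ such that the infinite crystal is unstable for all $\gamma<\gamma_0$.*

For dense crystals we use no small parameter. Stability would require the phonon and sound branches to cross without interacting an odd number of times. The parity of this number is independent of $\Lambda$, apart from isolated values, and there are no such crossings at weak coupling.

**(V)** *Let $0<\Lambda_0<1$ and $\gamma^2\ge(1+\Lambda_0)/(2\pi^2)$. The infinite crystal is unstable for all but finitely many $\Lambda\in[-\Lambda_0,0)$.*

For $\gamma\ge1/\pi$, any $\Lambda_0<1$ is allowed. The region in (V) contains the parameters $\gamma=0.25$ and $0.5$, $|\Lambda|=0.1$, simulated in Ref. [6]. Order can of course persist in a short sample or for a limited time.

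In conclusion, the half-soliton Wigner crystal is an exact state of the condensate, and at weak attraction it is linearly stable up to the size (12). The infinite crystal is unstable in each of the regimes (II)–(V). Our results concern equal populations and linear stability in mean-field theory. They leave open finite attraction at concentrations between (IV) and (V), the possible exceptional couplings in (V), the nonlinear outcome of the instability, and quantum correlations.

---

## Supplemental Material

Within a sector we use $\langle f,f\rangle=\int_0^\ell|f|^2dx=\int_0^d|f_1|^2dx$ and write $X[f]=\langle f,Xf\rangle$. A bar denotes a spatial mean. We use standard analytic perturbation theory of isolated eigenvalues [12].

### S1. The crystal and its static operators

*Proof of (I).* Minimize

$$\mathcal E=\int_0^\ell\left(u'^2+v'^2+u^4+v^4+2\Lambda u^2v^2\right)dx$$

subject to $u(0)=v(\ell)=0$ and $\int u^2=\int v^2=n\ell$. The functional is coercive, so a nonnegative minimizer exists. It solves the stationary equations with $u'(\ell)=v'(0)=0$, and it is positive except at its prescribed zeros.

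Uniqueness follows from convexity in the densities, as in Ref. [13]. For any positive solution, $L_-\ge0$ with these boundary conditions, each component having its own multiplier. For an admissible $f$, put $\delta_1=f_1^2-u^2$ and $\delta_2=f_2^2-v^2$. Then

$$\mathcal E(f)-\mathcal E(U)=L_-[f]+\int_0^\ell(\delta_1^2+\delta_2^2+2\Lambda\delta_1\delta_2)\,dx .$$

Every positive solution is therefore the unique nonnegative minimizer. In particular $v(x)=u(\ell-x)$, the multipliers agree, and reflection gives Eq. (2). With these boundary conditions $L_+>0$, so the implicit function theorem gives analyticity. ∎

We need four facts about the operators.

**(a)** *In every sector $L_-$ has exactly one negative eigenvalue. It has a kernel only at $q=0$, spanned by $(u,-v)$, and at $|q|=q_e$, spanned by $U$.*

Indeed, $L_-$ acts on $f_1$ as the Hill operator $-\partial_x^2+V-\mu$, with $V=2(u^2+\Lambda v^2)$ and $f_1(x+d)=-e^{iqd}f_1(x)$. The zero mode $u$ has one zero per period, so it is an edge of the first gap. The antiperiodic trial function $v$ has energy $-(1-\Lambda)\int_0^d(u^2-v^2)^2dx<0$. Hence the gap is open and zero is its upper edge.

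**(b)** *The second eigenvalue of $L_+$ is positive in every sector.*

This follows from (a), since the matrix $L_+-L_-$ is positive definite almost everywhere.

**(c)** *At $q=0$, the lowest eigenvalue of $L_+$ has the sign of $\Lambda$.*

At $q=0$ and $q=q_e$, call a vector even or odd according to the parity of $f_1$. On odd vectors $L_+>L_-\ge0$. The even vectors of the two sectors together form all pairs on $[0,\ell]$ with $f_1'(0)=f_1(\ell)=f_2(0)=f_2'(\ell)=0$. They obey $f_2(x)=f_1(\ell-x)$ at $q=0$ and $f_2(x)=-f_1(\ell-x)$ at $q_e$. By (b), the zero mode $U'$ is the lowest state at $q_e$.

For $\Lambda\neq0$, the Perron–Frobenius theorem makes the ground state on $[0,\ell]$ simple. Its components have equal signs if $\Lambda<0$ and opposite signs if $\Lambda>0$. In the first case it belongs to $q=0$ and lies strictly below $U'$. In the second it is $U'$, and the even states at $q=0$ lie strictly above it.

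*Proof of (II).* At $q=0$ the numbers $\omega^2$ are the eigenvalues of the self-adjoint operator $L_+^{1/2}L_-L_+^{1/2}$. By (a), one of them is negative. This is the index mechanism of Ref. [14]. ∎

For $0<|q|<q_e$ put $B=L_-^{-1}$ and $T_q(z)=L_+-zB$. Then $T_q(\omega^2)$ is a Schur complement of $P(\omega)$. For real $\omega$ it has the same nullity as $P$ and one negative eigenvalue fewer.

**(d)** *If $L_+$ has a negative eigenvalue and $T_q(z_0)>0$ for some $z_0>0$, the sector is stable.*

If $T_q(z)a=0$, then $(z-z_0)B[a]=T_q(z_0)[a]>0$. So $z$ is real, and $B[a]<0$ whenever $z<z_0$. Eigenvectors with different $z$ are $B$-orthogonal, so by (a) at most one eigenvalue lies below $z_0$. Since $T_q(0)$ has a negative eigenvalue, that one lies in $(0,z_0)$.

### S2. The long-wave matrix

Let $\Lambda\le0$. At $q=0$, let $a_0$ be the lowest eigenvector of $L_+$, which is even, and let $b_0=(u,-v)$. On the orthogonal complement of $(a_0,0)$ and $(0,b_0)$, the operator $P(0)$ has one negative eigenvalue and no spectrum in some interval $(-\delta,\delta)$.

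Factoring out $e^{iqx}$ adds $-2iq\partial_x+q^2$ to $L_\pm$. For small $q,\omega$ we can eliminate the complement by a convergent Neumann series. The resulting $2\times2$ matrix $M$ is analytic and has the same nullity as $P$. For real arguments it has one negative eigenvalue fewer.

Reflection and the substitution $b\to-b$ show that the diagonal entries are even in each of $q,\omega$, and the off-diagonal entries are odd in each. Second-order perturbation theory gives Eq. (5), with $\varphi=L_+^{-1}b_0$ and

$$\begin{aligned}
\kappa&=-L_+[a_0],& A&=\|a_0\|^2-4L_+^{-1}[a_0'],& I&=L_-^{-1}[a_0],\\
\chi&=\langle b_0,\varphi\rangle,&\rho&=\|b_0\|^2-4L_-^{-1}[b_0'],& g&=-2\langle a_0,\varphi'+L_-^{-1}b_0'\rangle .
\end{aligned}\tag{S1}$$

For uniformly bounded potentials, the remainder constant and the inverse radius of convergence are polynomially bounded in $1/\delta$ and the $H^1$ norms of $a_0,b_0$. The same construction works around $q_e$, with $a_0=U'$, $b_0=U$ and $\kappa=0$.

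One of the inverses is explicit. In the first component $L_-(xu)=-2u'$, and $y=u\;\mathrm{f.p.}\!\int_0^xu^{-2}$ solves $L_-y=0$. Imposing antiperiodicity gives

$$L_-^{-1}u'=-\tfrac12\left(xu-\frac dR\,y\right),\qquad R=\mathrm{f.p.}\!\int_{-\ell}^{\ell}\frac{dx}{u^2}. \tag{S2}$$

Here $R\ne0$, since otherwise $y$ would be a second zero mode. The same formula holds in the second component with $v$ in place of $u$. Integrating by parts, with $uy'-u'y=1$, yields

$$L_-^{-1}[b_0']=\tfrac14(nd-d^2/R),\qquad \rho=d^2/R. \tag{S3}$$

### S3. The uncoupled crystal

*Coefficients.* At $\Lambda=0$ we have $u=k\,\mathrm{sn}\,x$, $\mu=1+p$ and $u'^2=p-\mu u^2+u^4$. We take $a_0=b_0'$. Note that $0<n<p$ and $3\overline{u'^2}=D_2>0$.

The identity $(u'/u)'=u^2-p/u^2$ gives $R=nd/p$. Next, $\varphi_1=\partial_\mu u$ at fixed period. Along that family $\int_0^du^2dx=4K(K-E)/d$ and $\mu=4K^2(1+p)/d^2$, and differentiating in $p$ gives $\chi/d=D_1/(4D_2)$.

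Finally, $L_+u=4u^3$ implies $L_+^{-1}u''=u/2-\mu\varphi_1$. Hence $A=d(D_2+2\mu n)-4\mu^2\chi$ and $g=nd-2\mu\chi-2I$. Altogether,

$$\frac\rho d=\frac pn,\quad \frac Id=-\frac{D_1}{4n},\quad \frac\chi d=\frac{D_1}{4D_2},\quad \frac Ad=-\frac{p(1-p)^2}{D_2},\quad \frac gd=\frac{p(1-n)(p-n)}{nD_2}. \tag{S4}$$

The velocities (9) are given by $c_0^2=\rho/\chi$, $w^2=A/I$ and $h^2=g^2/(|I|\chi)$. Define $c_\pm=2k(1\pm k)/(k\pm n)$. Using $D_1-p(1-n)^2=nD_2$, one finds

$$c_0w=c_+c_-,\qquad c_0-w=\frac{4k(p-n)}Z,\qquad (c_0-w)^2-h^2=(c_+-c_-)^2=\frac{16p(p-n)^2}{D_1^2}.$$

Thus $c_0>h+w$. For $\Delta=0$, the roots of Eq. (8) are $\omega^2=c_\pm^2q^2$, and $w<c_-<c_+<c_0$.

*Separation of the bands.* We use the squared-eigenfunction method of Ref. [2]. The system

$$s_1'=\lambda s_2-2us_3,\qquad s_2'=-\lambda s_1,\qquad s_3'=-2us_1$$

preserves $s_3^2-s_1^2-s_2^2$. It has the solution $e=(-2u',\,2\lambda u,\,2u^2+\lambda^2-\mu)$, whose squared Lorentz length is $\omega^2=(\lambda^2-\mu)^2-4p$. The Lorentz cross product

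$$e\times s=(e_3s_2-e_2s_3,\ e_1s_3-e_3s_1,\ e_1s_2-e_2s_1)$$

maps solutions to solutions and has eigenvalues $0,\pm i\omega$. Differentiation gives $L_-s_2=(e\times s)_1$ and $L_+s_1=-(e\times s)_2$. So if $e\times s=\pm i\omega s$, then $(a,b)=(\pm is_1,s_2)$ is a Bloch solution with frequency $\omega$.

The $\lambda$-derivative of the generator of the system is the cross product with $(0,0,1)$. First-order perturbation theory therefore gives $dq/d\lambda=\pm\overline{e_3}/\omega$ for the Bloch wave number. Put $\tau=\sqrt{\omega^2+4p}$. The two values $\lambda^2=\mu\pm\tau$ give wave numbers $Q_\pm(\omega)$ with

$$\frac{d\omega}{dQ_\pm}=\frac{2\tau\sqrt{\mu\pm\tau}}{\tau\pm2n},\qquad Q_\pm(0)=0 .$$

The initial value holds because the eigenvectors merge with $e$ at $\omega=0$. The four multipliers belonging to $\pm Q_+,\pm Q_-$ are generically distinct. By continuity they exhaust those of the fourth-order problem.

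The upper slope increases from $c_+$. The lower slope decreases from $c_-$ until $\omega=1-p$, beyond which $Q_-$ is not real. At that endpoint $b=1$, so $Q_-d$ is an odd multiple of $\pi$. It is continuous in $k$ and tends to $\pi$ as $k\to0$, so it equals $\pi$.

Let $\tilde q\in(0,\pi/d]$ be the distance from $|q|$ to the nearer of $0$ and $q_e$. Fix $c_*\in(c_-,c_+)$. We have shown that $P(c_*\tilde q)$ is invertible, so its number of negative eigenvalues does not depend on $\tilde q$. For small $\tilde q$, both $\det M$ and $M_{22}$ are positive at $\omega=c_*\tilde q$, so $M>0$. Consequently

$$T_q(c_*^2\tilde q^2)>0\qquad\text{for all }\tilde q\in(0,\pi/d]. \tag{S5}$$

In these sectors $L_+$ has a negative eigenvalue, because by (b) the zero mode $u'$ is the top of its first band. By (d) and continuity, all sectors are stable at $\Lambda=0$.

### S4. Weak attraction: proof of (III)

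The coefficients (S1) are continuous in $\Lambda$. Since $L_+U'=0$, the trial vector $(u',-v')$ gives

$$\kappa=2\Lambda\int_0^d(u^2)'(v^2)'dx+O(\Lambda^2).$$

At $\Lambda=0$, put $j=\mathrm{dn}^2x$. Then $u^2=1-j$, $v^2=1-(1-p)/j$ and $j'^2=4j(1-j)(j-1+p)$. Both $j$ and $(1-p)/j$ have mean $1-n$, so

$$-\overline{(u^2)'(v^2)'}=(1-p)\,\overline{j'^2/j^2}=4(1-p)(2n-p)>0 .$$

Hence $\kappa/|I|=\Delta^2+O(\Lambda^2)$, with $\Delta$ given by Eq. (7).

*Sectors away from the resonance.* Outside fixed small neighborhoods of $0$ and $\pm q_e$, the hypotheses of (d) persist for small $\Lambda$ by Eq. (S5) and compactness. Near $\pm q_e$ we have $\kappa=0$, so $M>0$ at $\omega=c_*\tilde q$ and $M_{11}<0$ at $\omega=0$. Thus (d) applies there too, and $q_e$ itself is stable by continuity. Near $q=0$ the same two inequalities hold for $|q|\ge C\Delta$, with $C$ a large constant.

*High frequencies for $|q|\le C\Delta$.* At $\Lambda=q=0$ we have $\det M=I\chi\omega^4+O(\omega^6)$, so zero is a double eigenvalue of $L_-L_+$. There $L_+\ge0$, and its kernel $a_0$ belongs to this double eigenvalue. So $L_+$ is coercive on the complementary invariant subspace.

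Coercivity persists because the rank-two spectral projection is continuous. On that subspace the identity $\omega^2L_+[a]=L_-[L_+a]$ makes $\omega^2$ real. Also $|\mathrm{Im}\,\omega|$ is uniformly bounded, since $L_+-L_-$ is bounded. Negative values of $\omega^2$ would therefore accumulate at a negative eigenvalue of the uncoupled problem, which has none.

*Low frequencies for $|q|\le C\Delta$.* After scaling $q$ and $\omega$ by $\Delta$, the function $\det M/(I\chi\Delta^4)$ converges locally uniformly to the scaled polynomial (8). By Rouché's theorem, the two small values of $\omega^2$ converge uniformly to its roots.

Inside the window these roots are not real. Outside the closed window they are real and distinct, so the exact values are real by conjugation symmetry. Their sum is positive. Their product is nonnegative because $\det M=M_{11}M_{22}\le0$ at $\omega=0$ and $I\chi<0$. Hence both are nonnegative.

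*Growth rate and ring size.* Maximize $h^2q^2-(\Omega-c_0q)^2$ subject to $\Omega^2-w^2q^2=\Delta^2$. The maximum is $t\Delta^2$, where the Lagrange multiplier $t$ is the smaller root of

$$w^2t^2-(c_0^2-h^2-w^2)\,t+h^2=0.$$

Then $\Gamma=\Delta\sqrt t/2$, which is Eq. (11). A ring first becomes unstable when its smallest nonzero wave number $2\pi/Nd$ enters the window. Since $N_c\to\infty$, this gives Eq. (12). ∎

### S5. Dilute crystals: proof of (IV)

Fix $-1<\Lambda<0$. Multiplying the stationary equation by $u$ and averaging gives $\mu\ge2(1+\Lambda)n$. We may therefore rescale to $\mu=2(1+\Lambda)$, and then $\gamma\to0$ implies $\ell\to\infty$. Constants $c,C>0$ depend only on $\Lambda$, and *negligible* means $O(e^{-c\ell})$.

*Profiles.* On $[0,\ell]$ the functions $u,v$ have the same maximum, and the equation at that maximum gives $u,v\le1$. The function $\min(u,v)$ is a positive supersolution of $-f''=\mu f(1-f^2)$. Since $1-f^2$ is decreasing, it lies above the positive Dirichlet solution, which is an sn function. Therefore $1-u$, $1-v$ and their derivatives decay exponentially away from the ends, uniformly in $\ell$.

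Because $v'(0)=0$, the linear equation for $v$ gives $v(1)\le Cv(0)$. It follows that

$$c\min(x,1)\le u(x)\le C\min(x,1)\quad\text{on }[0,\ell].$$

In particular $R=d+O(1)$, and $\rho$ is of order $\ell$.

*Gaps.* On vectors with $f_1(0)=0$ we have $L_-\ge0$. For a small fixed $\epsilon>0$, on these vectors,

$$L_+\ge\epsilon L_-+4(1+\Lambda)u^2\ge-\epsilon\partial_x^2+4(1+\Lambda)u^2-C\epsilon\ge c\sqrt\epsilon-C\epsilon>0,$$

by the harmonic-oscillator bound near each zero of $u$. So $L_+$ is uniformly positive on odd vectors, and its second eigenvalue is uniformly positive. Together with $\chi\ge\|b_0\|^4/L_+[b_0]$, this shows that $\chi$ is of order $\ell$.

For $L_-$ at $q=0$, the trial function in (a) puts the negative eigenvalue below $-c/\ell$. By interlacing, the first positive eigenvalue is at least the lowest Dirichlet eigenvalue on $[0,\ell]$. For $f=u\alpha$ with $\alpha(\ell)=0$, the energy is $\int u^2\alpha'^2$, and Cauchy–Schwarz gives $f(x)^2\le C\ell\int u^2\alpha'^2$. Thus $\delta\ge c\ell^{-2}$, and all constants in S2 grow at most polynomially in $\ell$.

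*Coefficients.* Work on the cell $|x|\le\ell/2$. Cutting off $U'$ near its ends gives a vector in the sector $q=0$ whose image under $L_+$ is negligible. Hence $\kappa$ is negligible, and we may normalize $a_0$ so that $a_0-U'$ is negligible on the cell. By (c), $\kappa>0$. From $L_+(xU')=-2U''$ we get $A=\int(|U'|^2+2xU'\!\cdot U'')\,dx$ up to negligible terms, so $A$ is negligible too.

Next, $(U'\!\cdot\varphi'-U''\!\cdot\varphi)'=\frac12(v^2-u^2)'$. Integrating twice gives $\langle a_0,\varphi'\rangle=\frac14\int(v^2-u^2)\,dx$. Equation (S2) gives

$$\langle a_0,L_-^{-1}b_0'\rangle=-\frac14\int(v^2-u^2)\,dx+\frac d{4R}\,\mathrm{f.p.}\!\int(u^{-2}-v^{-2})\,dx .$$

Both relations hold up to negligible terms. Every sequence $\ell\to\infty$ has a subsequence along which $U$ converges to a solution on the half-line, with $u(0)=v'(0)=0$ and $u,v\to1$. Along it, $g$ converges to the integral in Eq. (13).

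*The bound (13).* We first show that the limiting profile is increasing. Let $f$ be the componentwise negative part of $U'$, which vanishes at $0$. Testing $L_+U'=0$ with $f$ and using $\Lambda uv<0$ gives $L_+[f]\le0$. But $L_-[f]\ge0$, so $f=0$.

Now put $r=u/v$ and $\Pi=v^2r'$. The equations give

$$\Pi'=-2(1-\Lambda)v^4r(1-r^2).$$

By the maximum principle $r<1$. So $\Pi$ decreases to zero and $r$ increases from $0$ to $1$. With $r$ as the variable,

$$W(r)^2:=\frac{\Pi^2}{(1-r^2)^2}=(1-\Lambda)\,\frac{\int_r^1v^6\,s(1-s^2)\,ds}{\int_r^1s(1-s^2)\,ds}.$$

Since $v$ increases to $1$, the function $W$ is nondecreasing and at most $\sqrt{1-\Lambda}$. The smooth odd change of variable $x\mapsto r$ preserves the finite part. Therefore

$$g=-\,\mathrm{f.p.}\!\int_0^1\frac{dr}{r^2W}=\frac1{W(0)}+\int_0^1\left(\frac1{W(0)}-\frac1{W(r)}\right)\frac{dr}{r^2}\ge\frac1{\sqrt{1-\Lambda}} .$$

Hence $c\le g\le C$ for all large $\ell$.

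*The unstable root.* Put $q^2=\kappa s$ and $\omega^2=\kappa\rho sY/\chi$, where $s$ and $1/s$ are polynomially bounded in $\ell$. Uniformly for $|Y|\le2$,

$$\frac{\det M}{\kappa^2\rho s}=(1+\beta Y)(Y-1)-\theta Y+O(e^{-c\ell}),\qquad \beta=\frac{I\rho s}\chi,\quad\theta=\frac{g^2s}\chi .$$

If $I\rho\le-g^2/3$, choose $s$ so that $\beta=-1$. Then $c\ell^{-3}\le\theta\le3$, and the polynomial is $-[Y^2-(2-\theta)Y+1]$. Its roots lie on the unit circle, with $|\mathrm{Im}\,Y|\ge\sqrt\theta/2$. Rouché's theorem on discs of radius $\sqrt\theta/4$ gives a nonreal zero of $\det M$.

If $I\rho>-g^2/3$, choose $s$ so that $\theta=12$. Then $\beta>-4$. The polynomial equals $-1$ at $Y=0$ and exceeds $2$ at $Y=-1$. Since $\det M$ is real for real $Y$, it has a zero with $\omega^2<0$. ∎

### S6. Dense crystals: proof of (V)

Rescale to $d=\pi$. The hypothesis gives $\nu:=(1-\Lambda)n\le\frac12$ for $\Lambda\in[-\Lambda_0,0)$.

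*Bounds on $L_-$.* Put $s=(u^2+v^2)/2-n$, $t=(u^2-v^2)/2$ and $X=(1+\Lambda)\overline{s^2}+(1-\Lambda)\overline{t^2}$. Comparing $\mathcal E$ with its value at $\sqrt{2n}\,(\sin x,\cos x)$ gives

$$(\overline{u'^2}-n)+X\le\nu n/2,$$

and $\overline{u'^2}\ge n$ by antiperiodicity. The oscillating part of $V$ is $\tilde V=2(1+\Lambda)s+2(1-\Lambda)t$, and $\overline{st}=0$. Therefore

$$\sigma^2:=\overline{\tilde V^2}\le4(1-\Lambda)X\le\tfrac12,\qquad \mu-\overline V=\frac{\overline{u'^2}+2X}n\le\tfrac32 .$$

Let $\varepsilon_1<\varepsilon_2$ be the lowest $\pi$-periodic eigenvalues of $-\partial_x^2+\tilde V$. Take a real periodic $f$ with $\overline{f^2}=1$ and $\overline{f'^2}=\eta^2$. By Fourier series, $f-\bar f$ has root mean square at most $\eta/2$ and maximum modulus at most $\eta$. Hence

$$\varepsilon_1\ge\min_\eta\,[(1-\sigma/2)\eta^2-\sigma\eta]>-0.2 .$$

The second eigenfunction has two zeros per period. Its Prüfer angle, defined by $\tan\vartheta=1.8f/f'$, thus has mean derivative $2$. If $\varepsilon_2\le1.8^2$, then $\vartheta'\le1.8-\tilde V\sin^2\vartheta/1.8$. Averaging gives $2\le1.8+\sigma/3.6<2$, a contradiction. So $\varepsilon_2>3.24$.

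Set $\omega_*=1.7$ and $z_*=\omega_*^2$. The eigenvalues $l_1\le l_2\le\dots$ of $L_-$ then satisfy $l_1>-\omega_*$ and $l_3>\omega_*$ in every sector, and $l_2>\omega_*$ at $q=\pi/d$. Since $L_+\ge L_-$, the operator $P(\omega_*)$ is bounded below by one with eigenvalues $l_j\pm\omega_*$. With (b), this proves the following for $0<q\le\pi/d$.

**(e)** *Each of $T_q(0)$ and $T_q(z_*)$ has at most one nonpositive eigenvalue, and $T_{\pi/d}(z_*)>0$.*

Because $T_q$ is affine in $z$, taking convex combinations gives a consequence.

**(f)** *If $T_q(z)\ge0$ for some $z\in[0,z_*]$, then $T_q(z')$ has at most one nonpositive eigenvalue for every other $z'\in[0,z_*]$.*

Let $\mathcal N$ be the set of $q\in(0,\pi/d]$ for which $T_q(z)$ has at least two nonpositive eigenvalues at some $z\in[0,z_*]$. It is relatively closed, and $\pi/d\notin\mathcal N$ by (e) and (f).

At $q=0$ and a small fixed $\omega>0$, Eq. (5) gives $M<0$, since $\kappa,\chi>0$. So $T_q(\omega^2)$ has two negative eigenvalues for all small $q>0$, locally uniformly in $\Lambda$. In particular these $q$ belong to $\mathcal N$.

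*Crossings.* A *crossing* is a point $(q,z)\in(0,\pi/d]\times[0,z_*]$ at which $T_q(z)\ge0$ has a kernel of dimension at least two. By (e), (f) and the preceding paragraph, crossings stay in a compact subset of the open rectangle, locally uniformly in $\Lambda$. By (f), there is at most one for each $q$.

On the kernel at a crossing, $T_q(0)=zB$ and $T_q(z_*)=-(z_*-z)B$ as forms. By (e), the kernel is two-dimensional and $B$ has signature $(1,1)$ on it. Thus $z$ is a semisimple double eigenvalue of $L_-L_+$, and its invariant plane continues analytically in $(q,\Lambda)$.

Reflection combined with complex conjugation preserves each sector, so we may choose a real analytic basis of $B$-null vectors in this plane. After normalization, the form $T_q(z)$ on the plane is

$$\begin{pmatrix}F_+&\zeta-z\\ \zeta-z&F_-\end{pmatrix},$$

with $F_\pm,\zeta$ real and analytic in $(q,\Lambda)$. The complementary invariant subspace is $T_q$-orthogonal to the plane, and $T_q(z)$ is positive on it near the crossing. The two eigenvalues are $z=\zeta\pm\sqrt{F_+F_-}$, and nearby crossings are exactly the common zeros of $F_\pm$.

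At fixed $\Lambda$ there are finitely many crossings. Otherwise analyticity would continue a curve of them to $q=\pi/d$, which is impossible. Give each crossing a weight equal to the smaller of the orders of vanishing of $F_\pm$ in $q$. Let $J(\Lambda)$ be the total weight.

*Step 1: if the crystal is stable, $J$ is odd.* At a boundary point of $\mathcal N$, the second eigenvalue of $T_q(z)$ vanishes for some $z\in(0,z_*)$. Suppose the first were negative. Then for nearby $q\notin\mathcal N$, the operator $T_q(z')$ would be invertible for all real $z'$ near $z$. The eigenvalue $z$ would have left the real axis, contrary to stability. So every boundary point is a crossing.

Near a crossing, stability requires $F_+F_-\ge0$. Hence $F_++F_-$ vanishes to an order equal to the weight. Where this sum is negative, taking $z=\zeta$ shows that $q\in\mathcal N$. Where it is positive, $T_q(\zeta)\ge0$ has nullity at most one, and (f) gives $q\notin\mathcal N$.

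Membership in $\mathcal N$ thus changes exactly at crossings of odd weight. Since small $q$ belong to $\mathcal N$ and $\pi/d$ does not, $J$ is odd.

*Step 2: the parity of $J$ is constant outside a discrete set.* Fix $\Lambda_1$. For nearby $\Lambda$, all crossings lie near those at $\Lambda_1$. At each of the latter, replace $F_\pm$ by two independent linear combinations that do not vanish identically in $q$ at $\Lambda_1$. This does not change the weights.

The Weierstrass preparation theorem turns these functions into real monic polynomials in $q$, with coefficients analytic in $\Lambda$. Euclid's algorithm over meromorphic germs shows that their greatest common divisor has the same degree for all $\Lambda\ne\Lambda_1$ near $\Lambda_1$. The weights are the multiplicities of its real roots, and its nonreal roots come in pairs. So $J$ has constant parity on a punctured neighborhood of $\Lambda_1$. Connectedness of the interval gives the claim.

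*Step 3: $J=0$ for small $|\Lambda|$.* At a crossing, both $B$ and $L_+$ are indefinite on the eigenspace. This is impossible in a sector where some $T_q(z_0)$ is positive. By S4, that leaves $|q|\le C\Delta$. There the high frequencies are excluded, because $L_+$ is positive on their eigenspaces. A low-frequency crossing would require $M=0$, whereas $M_{12}=iq\omega[g+o(1)]\ne0$ by Eq. (S4).

Steps 1–3 show that the stable couplings have no accumulation point in $[-\Lambda_0,0)$. By (III) there are none near $0$. They are therefore finite in number. ∎

---

### References

[1] T. Tsuzuki, J. Low Temp. Phys. **4**, 441 (1971).

[2] N. Bottman, B. Deconinck and M. Nivala, J. Phys. A **44**, 285201 (2011).

[3] T. Gallay and D. Pelinovsky, J. Differential Equations **258**, 3607 (2015).

[4] G. I. Martone, A. Recati and N. Pavloff, arXiv:2008.00795.

[5] R. Hivet *et al.*, Nature Phys. **8**, 724 (2012).

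[6] H. Terças, D. D. Solnyshkov and G. Malpuech, *Topological Wigner Crystal of Half-Solitons in a Spinor BEC*, arXiv:1209.6197.

[7] R. S. MacKay and P. G. Saffman, Proc. R. Soc. Lond. A **406**, 115 (1986).

[8] I. Morera, A. Muñoz Mateo, A. Polls and B. Juliá-Díaz, arXiv:1801.00309.

[9] G. C. Katsimiga *et al.*, arXiv:2003.00259.

[10] Y. Braver, D. Burba, Th. Busch, G. Juzeliūnas and P. G. Kevrekidis, arXiv:2603.28876.

[11] A. N. Madhusudan, A.-C. Lee, P. B. Blakie and R. N. Bisset, arXiv:2609.20487.

[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. VII.

[13] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[14] M. Grillakis, Comm. Pure Appl. Math. **41**, 747 (1988); C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8\***, 119 (1988).
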